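\documentclass[aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bl}{\bar\lambda}
\newcommand{\MP}{M_{\rm P}}

\begin{document}

\title{The fate of the Standard Model at finite temperature beyond the derivative expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the thermal decay rate of the electroweak vacuum at one loop, keeping all orders in the gradients of the critical bubble in the Higgs, Goldstone and spatial $W$ and $Z$ determinants. The coupled vector--Goldstone determinant factorizes exactly and is gauge independent. We sum its partial waves into a single quadrature, with an explicit bound on the remainder. The vacuum decays about $10^6$ times faster than in the effective-potential approximation. For $M_h=125.09$~GeV, $\alpha_s=0.1184$ and a maximum temperature of $10^{18}$~GeV, the flat-space instability bound tightens from $M_t<174.46$~GeV to $M_t<174.26\pm0.08$~GeV. For a reheating temperature of $10^{16}$~GeV, where gravity is a small correction, we find $M_t<174.36\pm0.08$~GeV. The errors are estimates of higher orders in the rate.
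\end{abstract}

\maketitle

\section{Introduction}

For the measured Higgs and top masses, the quartic coupling of the Standard Model (SM) turns negative at high energy and the electroweak vacuum is metastable~\cite{Buttazzo}. At zero temperature its decay rate is known at one loop, with every fluctuation determinant evaluated on the bounce~\cite{IRS,T0}.

In a hot Universe, thermal activation is much faster than tunneling and gives a stronger limit on the top mass~\cite{Early}. Delle Rose, Marzo and Urbano~\cite{DMU} solved the bounce equation in the resummed one-loop thermal potential. For $M_h=125.09$~GeV, $\alpha_s=0.1184$ and temperatures up to $10^{18}$~GeV they found $M_t<174.46$~GeV, which becomes $173.6$~GeV if $\alpha_s$ is lowered by three standard deviations. They noted that gradient corrections were missing and that the result depends on the gauge.

Salvio, Strumia, Tetradis and Urbano~\cite{SSTU} added the two-loop thermal mass and the two-derivative term, and checked numerically that the static bubble dominates. They left higher derivatives open, and warned that these could be as large as the term they kept. Both papers estimate the prefactor on dimensional grounds. To our knowledge, the thermal counterpart of the zero-temperature one-loop rate has not been obtained for the SM.

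In this paper we obtain it. The main difficulty is the vector determinant. For other thermal bubbles it has been computed numerically, partial wave by partial wave~\cite{Ekstedt,Kierkla,WangBian}, and its gauge independence was established in~\cite{Baacke,Endo}. We use the three-dimensional counterpart of a decoupling found in four dimensions by Endo, Moroi, Nojiri and Shoji~\cite{Endo}, together with the radial WKB method~\cite{Dunne}. What is new is a formula that sums \emph{all} partial waves with a bound on its error, and the SM rate and top-mass limit that follow from it. The formula is simple enough to be evaluated by hand.

In section~\ref{sec:action} we set up the effective action. In section~\ref{sec:rate} we compute the determinants and the rate. In section~\ref{sec:phase} we derive the instability bound, and we conclude in section~\ref{sec:concl}. Appendices~\ref{app:action} and~\ref{app:det} contain the supporting derivations, and appendix~\ref{app:higher} discusses higher orders.

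\section{Effective action at finite temperature}\label{sec:action}

Integrating out the non-zero Matsubara modes gives a three-dimensional theory~\cite{KLRS} with weight $e^{-S}$,
\begin{align}
S=\int d^3x\Big[&\tfrac14W_{ij}^aW_{ij}^a+\tfrac14B_{ij}B_{ij}+|D_iH|^2\nonumber\\
&+m_3^2|H|^2-\bl T|H|^4+\mathcal L_0\Big].
\end{align}
Here $\bl>0$, and the squared gauge couplings are $\hat g^2T$ and $\hat g'^2T$. All parameters are gauge independent and are given in appendix~\ref{app:action}. The term $\mathcal L_0$ describes the temporal gauge fields. They have Debye masses $m_D^2=\frac{11}6\hat g^2T^2$ and $m_D'^2=\frac{11}6\hat g'^2T^2$, and receive from the Higgs field the same mass matrix as the spatial ones. We move the $|H|^2$ term of their determinant into the tree-level mass,
\begin{equation}\label{eq:kappa}
m^2\equiv\kappa^2T^2=m_3^2-\frac{T}{16\pi}\left(3\hat g^2m_D+\hat g'^2m_D'\right).
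\end{equation}

From now on lengths are in units of $1/m$. The bounce is $\sqrt2|H|=mQ(r)/\sqrt{\bl T}$, where $Q$ is the positive, radial, decaying solution of
\begin{equation}\label{eq:Q}
\nabla^2Q=Q-Q^3 .
\end{equation}
Its moments $I_n=\int d^3x\,Q^n$ are~\cite{BP,MPR} $I_2=18.8973$, $I_3=31.6915$, $I_4=4I_2$ and $I_6=659.868$, and $\int d^3x(\nabla Q)^2=3I_2$. The tree-level action is
\begin{equation}
S_0=I_2\,\kappa/\bl .
\end{equation}
Inside the bubble the $W$, $Z$ and top have masses $m\,a_iQ(r)$, with
\begin{equation}
a_W^2=\frac{\hat g^2}{4\bl},\qquad a_Z^2=\frac{\hat g^2+\hat g'^2}{4\bl},\qquad a_t^2=\frac{y_t^2}{2\bl}.
\end{equation}

With the counting $\lambda\sim y_t^2\sim g^2$, the action $S_0$ is $O(1/g)$ and the determinants are $O(1)$ functions of the $a_i$. A derivative expansion is an expansion in $1/a_i$. Near the instability bound $a_W\simeq1.9$ and $a_Z\simeq2.5$, so we need the full dependence on $a$.

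\section{Bounce determinants and thermal tunneling}\label{sec:rate}

\subsection{Exact factorization}

At quadratic order, each of $W^1$, $W^2$ and $Z$ mixes with one Goldstone field $\chi$. Using eq.~(\ref{eq:Q}), the action of one such pair is
\begin{equation}
S_2=\frac12\int d^3x\left[(\nabla\times\mathbf A)^2+(\mathbf D\chi-aQ\mathbf A)^2\right],
\end{equation}
where $\mathbf D\chi=Q\nabla(\chi/Q)$. The Goldstone operator is $L_\chi=\mathbf D^\dagger\mathbf D=-\nabla^2+1-Q^2$. The action is invariant under $\mathbf A\to\mathbf A+\nabla\alpha$, $\chi\to\chi+aQ\alpha$. We integrate over gauge orbits by taking $\nabla\cdot\mathbf A=0$, for which the Faddeev--Popov determinant does not depend on the bubble. The agreement of the usual covariant gauges, including the zero modes, is shown in~\cite{Baacke,Endo}.

Let $\Pi$ project orthogonally onto the complement of the range of $\mathbf D$. A shift of $\chi$ turns the second term of $S_2$ into $(\mathbf D\chi)^2+a^2(\Pi Q\mathbf A)^2$. The Gaussian integral is therefore $(\det{}'L_\chi)^{-1/2}e^{-F(a)}$, with
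\begin{equation}
F(a)=\tfrac12\ln\det\left(1+a^2G^{1/2}Q\,\Pi\,Q\,G^{1/2}\right),
\end{equation}
where $G=(-\nabla^2)^{-1}$ acts on transverse fields.

The operator multiplying $a^2$ has the same non-zero eigenvalues as $\Pi QGQ\Pi$. A field $\mathbf v$ lies in the range of $\Pi$ exactly when $\mathbf j=Q\mathbf v$ is divergence free. The eigenvalues are thus the stationary values of
\begin{equation}\label{eq:quot}
\frac{\int d^3x\;\mathbf j\cdot G\,\mathbf j}{\int d^3x\;\mathbf j^2/Q^2},\qquad\nabla\cdot\mathbf j=0 .
\end{equation}
Both integrals are diagonal in angular momentum and parity. Let $\mathbf X_{lm}\propto\mathbf r\times\nabla Y_{lm}$, $l\geq1$, be the normalized vector harmonics, and let $H_l=-\partial_r^2+l(l+1)/r^2$. There are two families of modes.
\begin{itemize}
\item[$\circ$] For $\mathbf j=(u/r)\mathbf X_{lm}$, the quotient is $\int uH_l^{-1}u\,dr\big/\int u^2Q^{-2}dr$. Its stationary values are the eigenvalues of $QH_l^{-1}Q$.
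\item[$\circ$] For $\mathbf j=\nabla\times[(u/r)\mathbf X_{lm}]$, the numerator is $\int u^2dr$ and the denominator is $\int[u'^2+l(l+1)u^2/r^2]Q^{-2}dr$. Setting $u=Qw$ and integrating by parts gives the eigenvalues of $Q[H_l+Q(1/Q)'']^{-1}Q$.
\end{itemize}

Now put $t=\ln r$, denote $d/dt$ by a dot, and define $\nu=l+\frac12$ and
\begin{equation}
s=\dot Q/Q,\qquad U=a^2r^2Q^2,\qquad Y=s^2+s-\dot s .
\end{equation}
Note that $Y=r^2Q(1/Q)''$. After a factor $r^{1/2}$ is removed from the wave functions, all the operators take the form $h[V]=-\partial_t^2+V(t)$, and
\begin{align}
F(a)&=\sum_{\nu=3/2,\,5/2,\dots}\Big(\nu E_\nu-\int U\,dt\Big)-\int U\,dt,\label{eq:exact}\\
E_\nu&=\ln\frac{\det h[\nu^2+U]}{\det h[\nu^2]}+\ln\frac{\det h[\nu^2+Y+U]}{\det h[\nu^2+Y]}.\nonumber
\end{align}
The terms $\int U\,dt$ implement dimensional regularization, as shown in appendix~\ref{app:det}. No approximation has been made so far.

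\subsection{Summing the partial waves}

For each positive potential $V$ in eq.~(\ref{eq:exact}), define
\begin{equation}\label{eq:delta}
\delta=\frac{5\dot V^2}{16V^2}-\frac{\ddot V}{4V},\qquad\eta=\max\Big(0,\sup_t\frac\delta V\Big).
\end{equation}
We prove in appendix~\ref{app:det} that, if $\eta<1$, in the ratios above one may substitute
\begin{gather}
\ln\det h[V]\to\int dt\Big[\sqrt V+\frac{\dot V^2}{32V^{5/2}}\Big]+\epsilon[V],\label{eq:wkb}\\
0\leq-\epsilon[V]\leq\frac1{8(1-\eta)}\int dt\,\frac{\delta^2}{V^{3/2}} .\label{eq:eps}
\end{gather}
Vector modes have no $s$-wave, and this keeps $\epsilon$ small even where their mass vanishes. Summing over $\nu$ under the integral, we obtain
\begin{equation}\label{eq:main}
\boxed{\begin{aligned}
F(a)=\int dt\,\Big\{&\Phi(U)+\Phi(Y+U)-\Phi(Y)\\
&+\Psi(Y+U)(\dot Y+\dot U)^2\\
&+\Psi(U)\dot U^2-\Psi(Y)\dot Y^2\Big\}+\rho
\end{aligned}}
\end{equation}
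with
\begin{align}
\Phi(X)&=\sum_\nu\Big[\nu\sqrt{\nu^2+X}-\nu^2-\frac X2\Big]-\frac X2,\\
\Psi(X)&=\frac1{32}\sum_\nu\frac{\nu}{(\nu^2+X)^{5/2}},\\
\rho=\sum_\nu\nu\big(&\epsilon[\nu^2+U]+\epsilon[\nu^2+Y+U]-\epsilon[\nu^2+Y]\big).
\end{align}
The remainder $\rho$ is bounded on both sides by eq.~(\ref{eq:eps}). The derivation does not use the quartic form of the potential. It applies to other radial bubbles in a symmetric phase, provided that $V>0$ and $\eta<1$.

With $z=\sqrt{1+X}$, the Euler--Maclaurin formula gives
\begin{equation}\label{eq:EM}
\Phi\simeq\frac14-\frac{z^3}3+\frac{z+z^{-1}}{24},\qquad\Psi\simeq\frac1{96z^3}.
\end{equation}
The next term in $\Phi$ is $-7X^2/(1920z^5)$, at most $1.1\times10^{-3}$ in magnitude. The $\Psi$ terms contribute about $0.1$ or less to $F$, and their approximation costs less than $0.01$.

As a check, expand at large $a$. Since $\partial_t\sqrt U=(1+s)\sqrt U$, integration by parts gives
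\[
\int Y\sqrt U=2\int(1+s)^2\sqrt U=2\int(s^2-1)\sqrt U .
\]
Then eq.~(\ref{eq:main}) becomes
\begin{equation}\label{eq:large}
F\simeq-\frac{a^3}{6\pi}\int d^3x\,Q^3-\frac{11a}{48\pi}\int d^3x\,\frac{(\nabla Q)^2}{Q}.
\end{equation}
These are the cubic term of the thermal potential and the known two-derivative term~\cite{Ekstedt}, with the correct coefficients.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{ccccrrr}
$r$&$Q$&$-s$&$Y$&$a=1.5$&$a=2$&$a=2.5$\\\hline
$\leq1/64$&&&&$-0.014$&$-0.024$&$-0.038$\\
$1/32$&4.3249&0.0058&0.0058&$-0.041$&$-0.074$&$-0.116$\\
$1/16$&4.2876&0.0230&0.0230&$-0.166$&$-0.302$&$-0.486$\\
$1/8$&4.1445&0.0892&0.0903&$-0.681$&$-1.304$&$-2.216$\\
$1/4$&3.6515&0.3201&0.3356&$-2.640$&$-5.425$&$-9.745$\\
$1/2$&2.4382&0.9172&1.0844&$-5.853$&$-12.268$&$-22.329$\\
$1$&0.9494&1.8335&2.958&$-3.651$&$-7.201$&$-12.519$\\
$2$&0.1831&2.9863&7.998&$-0.618$&$-1.109$&$-1.759$\\
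$4$&0.0124&4.9999&24.00&$-0.017$&$-0.030$&$-0.047$\\\hline
$F(a)$&&&&$-9.48$&$-19.23$&$-34.14$
\end{tabular}
\end{ruledtabular}
\caption{\textit{The bounce, and the integrand of eq.~(\ref{eq:main}) for three values of $a$. The first row sums the geometric tail. Each $F(a)$ is $\ln2$ times the sum of its column.}}\label{tab:F}
\end{table}

The integrand is analytic and falls off rapidly, so the trapezoidal rule with $\Delta t=\ln2$ suffices. Table~\ref{tab:F} contains the whole calculation. The derivatives follow from $\dot U=2(1+s)U$ and $\dot s=r^2(1-Q^2)-s(1+s)$. The same grid returns $I_2=18.898$ and $I_3=31.694$, and shifting it by half a step changes $F(2)$ by less than $0.01$.

Evaluated on this grid, eqs.~(\ref{eq:delta}) and (\ref{eq:eps}) give $\eta<0.1$ and $|\rho|\lesssim0.02$. For $1.5\leq a\leq2.5$ we therefore have, to about $0.03$,
\begin{equation}\label{eq:fit}
F(a)=-1.681\,a^3-0.254\,a^2-3.045\,a+1.330 .
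\end{equation}
The first term is the cubic term $-I_3a^3/6\pi$, and the others interpolate the gradient correction. At $a=2$ this correction is $-5.8$, whereas eq.~(\ref{eq:large}) would give $-11.3$. Higher derivatives thus cancel half of the two-derivative term, which confirms the concern raised in~\cite{SSTU}.

\subsection{The decay rate}

The rate per unit volume is $\omega/2\pi$ times the ratio of the saddle-point and false-vacuum partition functions~\cite{Langer}. Here $-\omega^2$ is the negative eigenvalue of $L_h=-\nabla^2+1-3Q^2$. The trial function $Q^2$ gives $\omega^2\geq(5I_6+I_4)/3I_4$, that is $\omega\geq3.86$, and we use $\omega\simeq3.9$.

Translations contribute a factor $(S_0/2\pi)^{3/2}$. The three Goldstone zero modes contribute $2\pi^2(S_0/2\pi)^{3/2}$, where $2\pi^2$ is the volume of the sphere of orientations of $H$. Relative to $-\nabla^2+1$, the scalar determinants are
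\[
d_h=\ln|\det{}'L_h|=-0.13,\qquad d_\chi=\ln\det{}'L_\chi=0.49
\]
(appendix~\ref{app:det}). Hence
\begin{align}
\Gamma&=\pi\omega\,m^4\Big(\frac{S_0}{2\pi}\Big)^3e^{-(d_h+3d_\chi)/2}e^{-B}\nonumber\\
&\simeq6.2\,\kappa^4T^4\Big(\frac{S_0}{2\pi}\Big)^3e^{-B},\label{eq:rate}
\end{align}
where at one loop
\begin{align}
B={}&S_0+2F(a_W)+F(a_Z)\nonumber\\
&+2F_0(a_W,b_W)+F_0(a_Z,b_Z).\label{eq:B1}
\end{align}
The function $F_0$ is the rest of the temporal determinant, and $b_i$ is the Debye mass in units of $m$. These fields are heavy everywhere, so a derivative expansion is adequate for them; their total gradient term is only $0.2$. We give $F_0$ in appendix~\ref{app:action}. Equations~(\ref{eq:rate}) and (\ref{eq:B1}) determine $\ln\Gamma$ through $O(g^0)$.

Numerically the loop terms are a quarter of $S_0$, so we also resum their effect on the height and width of the bubble. Replace $Q(r)$ by $(v/R)\,Q(r/R)$. The tree-level action becomes
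\[
S_0\left[(\tfrac32v^2-v^4)/R+\tfrac12v^2R\right],
\]
which is minimal at $R=\sqrt{3-2v^2}$. By dimensional analysis, the loop terms change only through $a\to av$ and $b\to bR$. We thus use
\begin{align}
B=\max_v\Big\{&S_0v^2R+2F(a_Wv)+F(a_Zv)\nonumber\\
&+2F_0(a_Wv,b_WR)+F_0(a_Zv,b_ZR)\nonumber\\
&+F_t(a_tv,\kappa/R)\Big\}.\label{eq:B}
\end{align}
The small term $F_t$ comes from the dimension-six operators generated by the top quark. Equation~(\ref{eq:B}) agrees with eq.~(\ref{eq:B1}) through $O(g^0)$ and adds a subset of the higher orders. The resummation raises $B$ by about $8$, so it weakens the bound.

\section{The phase diagram of the Standard Model at finite temperature}\label{sec:phase}

\subsection{Instability bound}

Following~\cite{SSTU}, we count the bubbles nucleated in a comoving sphere of present radius $3.4/H_0$, with $H_0=67.4$~km/s/Mpc. In the radiation era the cube of the scale factor is $(3.94/106.75)(T_0/T)^3$ and the Hubble rate is $17.15\,T^2/\MP$, where $\MP=1.22\times10^{19}$~GeV. Therefore
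\begin{equation}
\frac{dP}{d\ln T}=e^{200.76}\,\frac{\MP}T\,\frac\Gamma{T^4},
\end{equation}
and the vacuum is unstable if $P>1$.

We take the couplings at $\MP$ from the three-loop extrapolation of~\cite{Buttazzo}:
\begin{align}
\lambda&=-0.0143-0.0066\Delta_t+0.0018\Delta_s+0.0029\Delta_h,\nonumber\\
y_t&=0.3825+0.0051\Delta_t-0.0021\Delta_s,\nonumber\\
\sqrt{5/3}\,g'&=0.6154+0.0003\Delta_t,\label{eq:inputs}
\end{align}
together with $g=0.5055$ and $g_s=0.4873$. Here $\Delta_t=M_t/{\rm GeV}-173.34$, $\Delta_h=M_h/{\rm GeV}-125.15$ and $\Delta_s=(\alpha_s-0.1184)/0.0007$. We run down to the matching scale with the two-loop beta functions. Table~\ref{tab:B} shows the result at a point close to the boundary.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lrrrr}
$T/{\rm GeV}$&$10^{15}$&$10^{16}$&$10^{17}$&$10^{18}$\\\hline
$g^2$&0.2765&0.2696&0.2631&0.2570\\
$g'^2$&0.1982&0.2064&0.2153&0.2250\\
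$g_s^2$&0.2819&0.2665&0.2527&0.2402\\
$y_t^2$&0.1857&0.1735&0.1625&0.1525\\
$-100\lambda$&2.120&2.154&2.151&2.119\\\hline
$100\bl$&1.867&1.926&1.946&1.934\\
$\kappa$&0.2994&0.2927&0.2869&0.2818\\
$a_W$&1.907&1.854&1.822&1.807\\
$a_Z$&2.496&2.460&2.453&2.470\\
$S_0$&303.1&287.2&278.5&275.4\\\hline
$S_0v^2R$&295.4&279.9&271.5&268.4\\
$F$, cubic&$-39.8$&$-37.4$&$-36.3$&$-36.3$\\
$F$, gradients&$-16.8$&$-16.3$&$-16.1$&$-16.0$\\
$F_0$&$-9.3$&$-8.6$&$-8.2$&$-8.2$\\
$F_t$&$-1.8$&$-1.3$&$-1.0$&$-0.8$\\
$B$&227.7&216.4&209.9&207.1\\\hline
$\ln(dP/d\ln T)$&$-8.9$&$-0.1$&3.9&4.3
\end{tabular}
\end{ruledtabular}
\caption{\textit{Couplings at $\mu=4\pi e^{-\gamma}T$ and contributions to eq.~(\ref{eq:B}), for $M_t=174.34$~GeV, $M_h=125.09$~GeV and $\alpha_s=0.1184$. We use $v=0.93$, which gives the maximum to better than $0.1$ in every column.}}\label{tab:B}
\end{table}

Interpolating the last row by a cubic in $\ln T$ and integrating up to $T_{\rm max}=10^{16}$, $10^{17}$ and $10^{18}$~GeV gives $\ln P=-1.2$, $3.6$ and $5.4$.

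To locate $P=1$ we differentiate eqs.~(\ref{eq:rate}) and (\ref{eq:B}) at fixed $v$. At $10^{16}$~GeV we find $\partial\ln\Gamma/\partial\ln\bl\simeq191$ and $\partial\ln\Gamma/\partial\ln\kappa\simeq-264$. In terms of the inputs at $\MP$, this is
\[
d\ln\Gamma\simeq-1.12\times10^4\,d\lambda-1.2\times10^3\,dy_t .
\]
Hence $\ln\Gamma$ grows by $68$ per GeV of $M_t$. At the highest temperatures the slope is $65$. The instability bound is
\begin{equation}\label{eq:bound}
\boxed{\begin{aligned}
\frac{M_t}{\rm GeV}<{}&M_*+0.47\Big(\frac{M_h}{\rm GeV}-125.09\Big)\\
&+0.26\,\frac{\alpha_s-0.1184}{0.0007}\pm0.08
\end{aligned}}
\end{equation}
with
\begin{center}
\begin{tabular}{l|ccc}
$T_{\rm max}/{\rm GeV}$&$10^{16}$&$10^{17}$&$10^{18}$\\\hline
$M_*$&174.36&174.29&174.26
\end{tabular}
\end{center}
The error is the estimate of higher orders made in appendix~\ref{app:higher}. It does not include the uncertainty of the weak-scale matching, about $0.15$~GeV~\cite{Buttazzo}, or that of the top pole mass. Both are common to all determinations of the bound.

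At $T_{\rm max}=10^{18}$~GeV, eq.~(\ref{eq:bound}) is $0.2$~GeV stronger than the result of~\cite{DMU}. For $\alpha_s=0.1163$ it excludes $M_t\gtrsim173.5$~GeV.

To check that the shift comes from the new terms, we can undo them. We drop the gradient terms and the two-loop thermal mass, and use the prefactor and volume factor of~\cite{DMU}. Then $B$ becomes $228.1$, $221.5$ and $218.8$ at $10^{16}$, $10^{17}$ and $10^{18}$~GeV. This gives $M_*=174.47$ for $T_{\rm max}=10^{18}$~GeV and $174.56$ for $10^{16}$~GeV. The two fits to the numerical solution in~\cite{DMU} give $174.46$ and $174.50$. The agreement also tests our inputs and the restricted profiles of eq.~(\ref{eq:B}).

Relative to this approximation, $\ln P$ increases by about $13.6$. Gradients contribute $+16$, the prefactor $+3$, the two-loop mass $-4.5$ and the volume factor $-1$. The bound of~\cite{SSTU} is given only graphically, so we do not compare with it number by number.

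\subsection{Reheating temperature}

For instantaneous reheating, $T_{\rm max}$ is the reheating temperature. Like the earlier work, we assume thermal equilibrium and flat space. The Hubble rate is $0.05\,m$ at $10^{16}$~GeV, but $0.5\,m$ at $10^{17}$~GeV. The two higher values of $T_{\rm max}$ are therefore flat-space extrapolations, given for comparison with~\cite{DMU}.

The physical bound is the one at $10^{16}$~GeV, which is also about the largest temperature that inflation allows~\cite{DMU}. For $M_h=125.20$~GeV and $\alpha_s=0.1180$ it reads $M_t<174.3$~GeV. The average of direct measurements, $172.57\pm0.29$~GeV~\cite{PDG}, satisfies it by $1.7$~GeV.

\section{Conclusions and prospects}\label{sec:concl}

We have computed the one-loop thermal decay rate of the electroweak vacuum, including its prefactor. The vector determinant is given by eq.~(\ref{eq:main}), which holds to all orders in derivatives, is gauge independent, and has a bounded remainder. This removes the uncertainties from gradient terms and gauge fixing that were left open in~\cite{DMU,SSTU}. The rate is about six orders of magnitude above the effective-potential estimate, and the limit on the top mass tightens to eq.~(\ref{eq:bound}).

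The largest remaining uncertainty in the rate comes from irreducible two-loop diagrams on the bubble, which we have only estimated. Equation~(\ref{eq:main}) may also be useful for first-order phase transitions, where it can replace a numerical solution of the coupled mode equations.

\appendix

\section{Effective action}\label{app:action}

We take the matching relations from~\cite{KLRS,Gorda}. They are evaluated at $\mu=4\pi e^{-\gamma}T$, where the bosonic thermal logarithm vanishes and the fermionic one is $L_f=4\ln2$. With $k=1/16\pi^2$,
\begin{align}
\hat g^2&=g^2\left[1+kg^2\left(\tfrac23-4L_f\right)\right],\nonumber\\
\hat g'^2&=g'^2\left[1-\tfrac{20}3kg'^2L_f\right],\nonumber\\
-\bl&=\lambda+k\Big[\tfrac18(3g^4+2g^2g'^2+g'^4)\nonumber\\
&\qquad\qquad+3L_f(y_t^4-2\lambda y_t^2)\Big],\nonumber\\
m_3^2/T^2&=\tfrac1{16}(3g^2+g'^2)+\tfrac14y_t^2+\tfrac12\lambda+k\,c_2 .
\end{align}
At the three-dimensional scale $\mu_3=2.12\,T$, where the two-loop logarithm vanishes,
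\begin{align}
c_2={}&\left(\tfrac{191}{96}+\tfrac32\ln2\right)g^4+\left(\tfrac{41}{288}+\tfrac56\ln2\right)g'^4\nonumber\\
&-\tfrac3{16}g^2g'^2+\tfrac14\lambda(3g^2+g'^2)-3\lambda y_t^2\ln2\nonumber\\
&-\left(\tfrac3{16}+\tfrac38\ln2\right)y_t^2g^2+\left(\tfrac{55}{72}\ln2-\tfrac{11}{48}\right)y_t^2g'^2\nonumber\\
&+\left(\tfrac{32}3\ln2-2\right)y_t^2g_s^2 .
\end{align}

\textit{Temporal modes.} A real scalar of mass $M(x)$ contributes
\[
\int d^3x\left[-\frac{M^3}{12\pi}+\frac{(\nabla M^2)^2}{384\pi M^3}\right]
\]
to the action. We set $M^2=b^2+a^2Q^2$ and subtract the term already included in eq.~(\ref{eq:kappa}):
\begin{align}
F_0(a,b)={}&-\frac13\int dt\left[(b^2r^2+U)^{3/2}-b^3r^3-\tfrac32brU\right]\nonumber\\
&+\frac1{24}\int dt\,\frac{s^2U^2}{(b^2r^2+U)^{3/2}} .
\end{align}
Here $b_W=m_D/m$ and $b_Z=(\hat g^2m_D+\hat g'^2m_D')/[(\hat g^2+\hat g'^2)m]$. Using a single mass for the neutral modes makes an error of second order in $(m_D-m_D')/(m_D+m_D')\lesssim0.08$.

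\textit{Top quark.} For a mass $M(x)$, the squared Dirac operator at Matsubara frequency $\omega_n$ is $-\nabla^2+\omega_n^2+E$, with $E=M^2+\boldsymbol\gamma\cdot\nabla M$. The third-order heat-kernel term of its ${\rm Tr}\ln$ is
\[
\frac1{16\pi|\omega_n|^3}\int d^3x\;{\rm tr}\Big[\frac{E^3}6+\frac{(\nabla E)^2}{12}\Big].
\]
The trace equals $\frac13[2M^6+10M^2(\nabla M)^2+(\nabla^2M)^2]$ up to total derivatives. We multiply by $-3/2$ and use $\sum_n|\omega_n|^{-3}=7\zeta(3)/(4\pi^3T^3)$. With eq.~(\ref{eq:Q}) this gives
\begin{align}
F_t(a,\kappa)=-\frac{7\zeta(3)\kappa^3}{128\pi^4}\Big[&2I_6a^6+\tfrac{10}3(I_6-I_4)a^4\nonumber\\
&+(I_6-2I_4+I_2)a^2\Big].
\end{align}

\section{Determinants}\label{app:det}

\textit{Proof of eqs.~(\ref{eq:wkb}) and (\ref{eq:eps}).} We use the Liouville--Green transformation~\cite{Olver}. Let $p=\sqrt V$ and $\sigma=\int p\,dt$. The function in eq.~(\ref{eq:delta}) is $\delta=p^{1/2}\partial_t^2p^{-1/2}$, so $p^{-1/2}e^{\pm\sigma}$ are exact solutions of $h[V+\delta]f=0$. For two potentials that differ by a rapidly decaying function, the Gelfand--Yaglom theorem then gives
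\[
\ln\frac{\det h[V_1+\delta_1]}{\det h[V_0+\delta_0]}=\int dt\,(p_1-p_0).
\]

It remains to remove $\delta$ from each operator. With $f=p^{-1/2}w(\sigma)$, the quadratic form of $h[V+\delta]$ is $\int d\sigma\,[(\partial_\sigma w)^2+w^2]$, and $\int dt\,\delta f^2=\int d\sigma\,(\delta/V)w^2$. Therefore
\[
\frac{\det h[V]}{\det h[V+\delta]}=\prod_i(1-x_i),
\]
where the $x_i$ are the eigenvalues of $\mathcal G^{1/2}(\delta/V)\mathcal G^{1/2}$ and $\mathcal G=(1-\partial_\sigma^2)^{-1}$ has kernel $\frac12e^{-|\sigma-\sigma'|}$.

Since $\mathcal G\leq1$, we have $x_i\leq\eta$. The trace is
\[
-\sum_ix_i=-\int dt\,\frac{\delta}{2p}=\int dt\,\frac{\dot V^2}{32V^{5/2}},
\]
where the boundary terms vanish because $\dot V/V^{3/2}\to0$ at both ends. This is eq.~(\ref{eq:wkb}), with $\epsilon=\sum_i[\ln(1-x_i)+x_i]$.

For $x\leq\eta$ with $0\leq\eta<1$, one has $0\leq-\ln(1-x)-x\leq x^2/[2(1-\eta)]$. Young's inequality and $\int d\sigma\,e^{-2|\sigma|}=1$ give
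\[
\sum_ix_i^2\leq\frac14\int d\sigma\,\frac{\delta^2}{V^2}=\frac14\int dt\,\frac{\delta^2}{V^{3/2}} .
\]
Together these prove eq.~(\ref{eq:eps}).

\textit{Regularization.} In $d$ dimensions the radial operators keep the form $h[\nu^2+\dots]$, with $\nu=l+(d-2)/2$. Each logarithm in $E_\nu$ behaves as $\int U\,dt/(2\nu)+O(\nu^{-3})$. The degeneracies of scalar and transverse vector harmonics are both proportional to $\nu^{d-2}[1+O(\nu^{-2})]$. The only divergent term in the summand is thus proportional to $\nu^{d-3}$, and its sum has no pole at $d=3$. It continues to the Hurwitz value $\zeta(0,\frac32)=-1$, which is the prescription in eq.~(\ref{eq:exact}).

\textit{The profile.} The constants $Q(0)=4.33739$ and $C=\lim_{r\to\infty}re^rQ=2.71281$ are known~\cite{Giorgini}. For $r\leq\frac12$ we use the power series of eq.~(\ref{eq:Q}), with its nearest pole factored out:
\begin{align*}
\frac{(1+2.7577r^2)\,Q}{Q(0)}={}&1-0.21112r^2+0.04228r^4\\
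&-0.01232r^6+0.0056r^8-\cdots
\end{align*}
For $r\geq1$ we iterate the equation for $u=rQ$,
\[
u(r)=Ce^{-r}-\int_r^\infty dr'\,\sinh(r'-r)\,u(r')^3/r'^2 .
\]

\textit{Higgs determinant.} Let $K=3Q(1-\nabla^2)^{-1}Q$. The product $\Omega=e^{{\rm Tr}K}\det{}'(1-K)$ was computed in the study of large orders of $\phi^4$ theory, with the result $\Omega=-10.546$~\cite{BP,MPR}. In dimensional regularization ${\rm Tr}K=-3I_2/4\pi$. Removing the zero modes from $L_h$, rather than from $1-K$, gives for each mode a factor
\[
\frac{\int(\nabla Q)^2}{3\int Q^2(\nabla Q)^2}=\frac{3I_2}{I_6-I_4}.
\]
Hence
\[
d_h=\ln|\Omega|+\frac{3I_2}{4\pi}+3\ln\frac{3I_2}{I_6-I_4}=-0.131 .
\]

\textit{Goldstone determinant.} With $q=s+\frac12$, the $l$-th partial wave of $L_\chi$ is $l(l+1)-(\partial_t+q)(\partial_t-q)$. Exchanging the two factors gives $h[\nu^2+Y]$. So $(\partial_t-q)/l$ maps the normalized regular solution of the first operator to that of the second, and multiplies it by $2r/l$ at large $r$.

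For the comparison potential $Y_c=r^2+2r$, the regular solution is a Coulomb function. At large $r$ it is $2r/(l+1)$ times the regular solution for $-\nabla^2+1$. The determinant ratio for $l\geq1$ is therefore
\[
\frac l{l+1}\,\frac{\det h[\nu^2+Y]}{\det h[\nu^2+Y_c]} .
\]
By Stirling's formula, the regularized sum of $(2l+1)\ln\frac l{l+1}$ is $\ln2\pi$. The ratios of determinants are summed as in eq.~(\ref{eq:main}), and contribute $0.712$ on the grid of table~\ref{tab:F}. For $l=0$, the Gelfand--Yaglom theorem with the zero mode removed gives $I_2/[4\pi Q(0)C]$. Altogether
\[
d_\chi=1.838+0.712-2.057=0.493 .
\]
The transverse determinant of Br\'ezin and Parisi~\cite{BP}, $D_T=1.457$, corresponds to $d_\chi=\ln(D_T/4)+I_2/4\pi=0.494$. This is an independent test of the profile, the regularization and the summation formula.

\section{Beyond one loop}\label{app:higher}

The following are estimates of the omitted contributions to $\ln\Gamma$. Unlike eq.~(\ref{eq:eps}), they are not bounds.
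\begin{itemize}
\item[$\circ$] \textit{Scale dependence.} At two loops $dm_3^2/d\ln\mu_3\simeq-0.17\,kT^2$ for the couplings of table~\ref{tab:B}~\cite{KLRS,Gorda}. This is cancelled by two-loop diagrams on the bubble. Varying $\mu_3$ by a factor of four in each direction gives $\pm2.4$.
\item[$\circ$] \textit{Irreducible two-loop diagrams.} The loop parameter is $\hat g^2/(4\pi\kappa)\simeq0.07$. Multiplying it by the one-loop vector term gives $\pm4$.
\item[$\circ$] \textit{Shape and thermal operators.} We assign $\pm1$ to deformations of the bubble outside the family of eq.~(\ref{eq:B}), guided by the comparison with~\cite{DMU}. We assign $\pm1$ to the omitted thermal operators, which is about the size of $F_t$.
\item[$\circ$] \textit{Real-time dynamics.} Damping and departures from equilibrium near the barrier modify the factor $\omega/2\pi$~\cite{Gould}. We assign $\pm1$.
\end{itemize}
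In quadrature these give $\pm5$, or $\pm0.08$~GeV in $M_t$. Added linearly they give $\pm0.14$~GeV. The dominance of the static bubble over time-dependent bounces is taken from~\cite{SSTU}.

\end{document}
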